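\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\as}{\text{ a.s.}}
\newcommand{\law}{\xrightarrow[t\to+\infty]{\mathcal{L}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{On the Efficiency of the Streaming Newton's Method with $\mathcal{O}(dN)$ Operations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Second-order information helps stochastic optimization on ill-conditioned problems, but it is expensive to maintain along a stream of data. Godichon-Baggioni and Werge showed that a Newton's method can process $N$ observations in dimension $d$ with $\cO(dN)$ operations and remain asymptotically efficient. This paper gives a short proof of their result. It covers the almost sure rates and the asymptotic normality of the method and of its weighted averaged version, with constant or increasing mini-batches. The rescaled error is compared with a martingale sum that has scalar weights, and the variation of the Hessian estimate is bounded by a telescoping sum. No rate of convergence of the Hessian estimate is needed, and the martingale theory we quote is classical.
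\end{abstract}

\noindent\textbf{Keywords:} stochastic optimization, Newton's method, streaming, averaging, asymptotic efficiency, martingales

\section{Introduction}\label{sec:intro}

We are concerned with estimating the minimizer $\theta^*$ of a convex function
\[
F(\theta)=\E[f(\theta;\xi)],\qquad \theta\in\R^d,
\]
from independent copies of the random variable $\xi$. The copies come as a stream. At time $t$ a mini-batch $\xi_{t,1},\dots,\xi_{t,n_t}$ is revealed, which brings the number of observations to $N_t=n_1+\dots+n_t$. Starting from $\theta_0\in\R^d$, an adaptive method uses each mini-batch once:
\begin{equation}\label{eq:rec}
\theta_t=\theta_{t-1}-\gamma_tA_{t-1}g_t,\qquad g_t=\frac1{n_t}\sum_{j=1}^{n_t}\nabla f(\theta_{t-1};\xi_{t,j}).
\end{equation}
Here $\gamma_t$ is the learning rate and $A_{t-1}$ is a positive definite matrix computed from the past.

\medskip
\citet{GW} take for $A_t$ the inverse of a Hessian estimate built from a random fraction of the data, which can bring the cost down to $\cO(dN_t)$. Their main result is that this saving costs nothing asymptotically. With or without averaging, the squared error is almost surely $\cO(\ln(N_t)/N_t)$, and the estimate is asymptotically normal with the efficient covariance. These are their Theorems~6 and~7 for constant mini-batches, and their Theorems~A.5 and~A.6 for increasing ones.\footnote{Theorem numbers refer to the preprint of November 2023.} The question addressed here is: \emph{how little is needed to prove these four statements?}

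\paragraph{Contributions.}
We prove all four together, with no additional hypothesis. After the usual argument for consistency, the proof has three steps.
\begin{enumerate}
\item One lemma on martingale sums with scalar weights (Lemma~\ref{lem:sums}) controls the noise in the iterates, in their average and in the Hessian estimate. Its almost sure bound comes from Markov's inequality at each fixed time. No maximal inequality or law of the iterated logarithm is involved.
\item The rescaled error is compared with such a sum. The resulting inequality \eqref{eq:compare} gives the almost sure rate for both learning rates and all mini-batch sizes, as well as the asymptotic normality of the unaveraged method. It replaces the expansion in products of matrices, the martingale theorem imported for those products, the induction on the rate, and the separate analysis of the learning rate $n_t/N_t$ in the original proof.
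\item The Hessian estimate is a ratio of two increasing sequences, so its total variation telescopes to $\cO(\ln t)$; see \eqref{eq:telescope}. This pathwise bound replaces the martingale estimates by which the original proof verifies its condition for averaging.
\end{enumerate}
We never derive a rate of convergence for the Hessian estimate, so the hypotheses that served this purpose disappear.

\paragraph{Related work.}
Rescaling the error of a stochastic approximation is classical \citep{Fabian}, as are its almost sure rates \citep{Pelletier} and the treatment of averaging by summation by parts \citep{PJ}. Inversion-free stochastic Newton's methods were studied by \citet{BGP}, \citet{CGP} and \citet{BG}. The almost sure rates of \citet{GW} for slowly decreasing learning rates rest on Theorem~6.1 of \citet{CGP}, which bounds martingale sums weighted by products of matrices.

\medskip
The closest work on the unaveraged method is that of \citet{LP}. They prove asymptotic normality assuming only that $A_t$ converges, by comparison with an auxiliary linear recursion, an idea they trace to \citet{Delyon}. For the unaveraged Newton's method with constant mini-batches, their auxiliary sequence is essentially ours, and the fact that no rate for $A_t$ is needed is theirs. What we add is that a \emph{scalar} auxiliary recursion serves for every limit of $A_t$ and also gives the almost sure rates. Reducing a recursion to a scalar average of its noise is a known way to prove convergence; see for instance \citet{KRV}. The shortest route to results of the present kind that we know in the literature is that of \citet{GPS}, for a related method. They quote \citet{LP} for normality, \citet{BG} for the rates and \citet{GW} for averaging, and so rely on the proofs of all three papers.

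\medskip
For averaging, we use the same decomposition as the proof of Theorem~4 in \citet{GW}. It is also the starting point of \citet{AH}, who work in mean square with a strongly convex objective and control the increments of $A_t^{-1}$ one at a time. The exponential inequality in Lemma~\ref{lem:sums} is due to \citet{BT}; we include its short proof. Telescoping the relative increments of an increasing matrix into a logarithm is familiar from online learning \citep{HAK}.

\paragraph{Organization.}
Section~\ref{sec:framework} fixes the assumptions. Sections~\ref{sec:adaptive} and~\ref{sec:average} treat a general sequence $(A_t)$, without and with averaging. Section~\ref{sec:newton} states the main result, Theorems~\ref{thm:newton} and~\ref{thm:newtonwa}. All proofs are in Appendix~\ref{sec:proofs}.

\paragraph{Notations.}
We write $\norm{\cdot}$ for the Euclidean norm and its operator norm, $\lambda_{\min}$ for the smallest eigenvalue, and $\preceq$ for the order on symmetric matrices. Two positive sequences satisfy $a_t\asymp b_t$ if $a_t=\cO(b_t)$ and $b_t=\cO(a_t)$. The constants in almost sure bounds may be random.

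\section{Underlying Theoretical Framework}\label{sec:framework}

The setting is that of \citet{GW}. The function $F$ is convex, $f(\cdot;\xi)$ is differentiable, and $\E[\nabla f(\theta;\xi)]=\nabla F(\theta)$. There is a filtration $(\F_t)$ to which the data and the matrices $A_t\succ0$ are adapted, and the $t$-th mini-batch is independent of $\F_{t-1}$. We write $\E_t=\E[\,\cdot\mid\F_t]$.

\medskip
The mini-batch sizes are $n_t=\lfloor C_\rho t^\rho\rfloor$, with $C_\rho\in\N$ and $\rho\ge0$, so that $N_t\sim C_\rho t^{1+\rho}/(1+\rho)$. Constant mini-batches correspond to $\rho=0$. The learning rate is one of the following:
\begin{itemize}
\item[(L1)] $\gamma_t=n_t/N_t$, in which case we put $\kappa=1$;
\item[(L2)] $\gamma_t=C_\gamma n_t^\beta t^{-\gamma}$, with $C_\gamma>0$ and $\kappa:=\gamma-\beta\rho\in(1/2,1)$.
\end{itemize}
In both cases $t^\kappa\gamma_t$ has a positive limit. Under (L1) this limit is $1+\rho$.

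\begin{ass}\label{ass:1}
There is a point $\theta^*$ with $\nabla F(\theta^*)=0$, and there are constants $C,C'\ge0$ such that $\E[\norm{\nabla f(\theta;\xi)}^2]\le C+C'(F(\theta)-F(\theta^*))$ for all $\theta$. The map $\theta\mapsto\E[\nabla f(\theta;\xi)\nabla f(\theta;\xi)^\top]$ is continuous at $\theta^*$, where its value is denoted by $\Sigma$.
\end{ass}

\begin{ass}\label{ass:2}
The function $F$ is of class $C^2$, and $\norm{\nabla^2F(\theta)}\le L$ for all $\theta$.
\end{ass}

\begin{ass}\label{ass:3}
The matrix $H=\nabla^2F(\theta^*)$ is positive definite.
\end{ass}

These three assumptions are used for consistency. Rates call for slightly more than two moments.

\begin{ass}\label{ass:4}
There are $\eta>1/\kappa-1$ and $C_\eta>0$ such that, for all $\theta$,
\[
\E[\norm{\nabla f(\theta;\xi)}^{2+2\eta}]\le C_\eta(1+F(\theta)-F(\theta^*))^{1+\eta}.
\]
\end{ass}

\section{Adaptive Stochastic Optimization Methods}\label{sec:adaptive}

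We begin with strong consistency, which does not require $A_t$ to converge.

\begin{thm}\label{thm:cons}
Let Assumptions~\ref{ass:1}--\ref{ass:3} hold, and suppose that almost surely
\begin{equation}\label{eq:steps}
\sum_t\gamma_t\lambda_{\min}(A_{t-1})=+\infty,\qquad
\sum_t\frac{\gamma_t^2\norm{A_{t-1}}^2}{n_t}<+\infty,\qquad
\gamma_t\norm{A_{t-1}}\to0.
\end{equation}
Then $\theta_t\to\theta^*$ almost surely.
\end{thm}

If $A_t$ has a positive definite limit, then \eqref{eq:steps} holds automatically and more can be said.

\begin{thm}\label{thm:rate}
Let Assumptions~\ref{ass:1}--\ref{ass:4} hold, and let $A_t$ converge almost surely to a deterministic matrix $A\succ0$. Under (L1), suppose that $A=H^{-1}$. Then
\begin{equation}\label{eq:rate}
\norm{\theta_t-\theta^*}^2=\cO\left(\frac{\ln t}{t^{\kappa+\rho}}\right)=\cO\left(\frac{\ln N_t}{N_t^{(\kappa+\rho)/(1+\rho)}}\right)\as
\end{equation}
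Under (L1), moreover, $\sqrt{N_t}(\theta_t-\theta^*)\law\cN(0,H^{-1}\Sigma H^{-1})$.
\end{thm}

\section{The Weighted Averaged Version}\label{sec:average}

Under (L2), efficiency is recovered by averaging. For $w\ge0$, let
\[
\theta_{t,w}=\frac1{\Pi_t}\sum_{k=1}^t\pi_k\theta_{k-1},\qquad \pi_k=n_k(\ln k)^w,\qquad \Pi_t=\sum_{k=1}^t\pi_k,
\]
with $0^0=1$, and with $\theta_{t,w}=\theta_0$ as long as $\Pi_t=0$. One more assumption is needed for this estimate.

\begin{ass}\label{ass:5}
As $\theta\to\theta^*$, $\norm{\nabla F(\theta)-H(\theta-\theta^*)}=\cO(\norm{\theta-\theta^*}^2)$.
\end{ass}

\begin{thm}\label{thm:wa}
Let Assumptions~\ref{ass:1}--\ref{ass:5} hold under (L2), and let $A_t$ converge almost surely to a deterministic matrix $A\succ0$. Suppose that
\begin{equation}\label{eq:tv}
T_t:=\sum_{k=1}^t\norm{A_k^{-1}-A_{k-1}^{-1}}=o\left(\sqrt{t^{1-\kappa}/\ln t}\right)\as
\end{equation}
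Then
\[
\norm{\theta_{t,w}-\theta^*}^2=\cO\left(\frac{\ln N_t}{N_t}\right)\as
\qquad\text{and}\qquad
\sqrt{N_t}(\theta_{t,w}-\theta^*)\law\cN(0,H^{-1}\Sigma H^{-1}).
\]
\end{thm}

Theorems~\ref{thm:cons} and~\ref{thm:rate} contain Theorems~1 and~2 of \citet{GW}. At the end of Appendix~\ref{sec:proofwa} we also recover their Theorems~3 and~4.

\section{Applications to Newton's Method}\label{sec:newton}

The Newton's methods apply when the Hessian is an expectation of rank-one matrices.

\begin{ass}\label{ass:6}
There are functions $\alpha\ge0$ and $\Phi$, with values in $\R$ and $\R^d$, and constants $\eta'>1$ and $C_{\eta'}>0$ such that, for all $\theta$,
\[
\nabla^2F(\theta)=\E[\alpha(\theta;\xi)\Phi(\theta;\xi)\Phi(\theta;\xi)^\top],\qquad
\E[\norm{\alpha(\theta;\xi)\Phi(\theta;\xi)\Phi(\theta;\xi)^\top}^{\eta'}]\le C_{\eta'}^{\eta'}.
\]
\end{ass}

The sign of $\alpha$ is implicit in \citet{GW}, who drop the rank-one terms to bound the smallest eigenvalue of their estimate from below.

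\medskip
Observation $(k,j)$ is selected for the Hessian estimate when $Z_{k,j}=1$. The $Z_{k,j}$ are independent Bernoulli variables with parameter $p\in(0,1]$, independent of the data, and $\F_t$ is generated by the $\xi_{k,j}$ and $Z_{k,j}$ with $k\le t$. Let $M_{k,j}$ be one plus the number of observations selected up to and including $(k,j)$. Let $e_{k,j}$ run cyclically through the canonical basis of $\R^d$, advancing either at each selected observation or at each observation; both conventions occur in \citet{GW}. Given $S_0\succ0$, $c_\iota>0$ and $w'\ge0$, put $\ell_k=(\ln(k+1))^{w'}$ and
\begin{equation}\label{eq:hess}
\begin{gathered}
S_t=S_0+\sum_{k=1}^t\ell_k\sum_{j=1}^{n_k}Z_{k,j}\left(c_\iota M_{k,j}^{-\iota}\,e_{k,j}e_{k,j}^\top+\alpha_{k,j}\Phi_{k,j}\Phi_{k,j}^\top\right),\\
D_t=1+\sum_{k=1}^t\ell_k\sum_{j=1}^{n_k}Z_{k,j},\qquad \bar S_t=S_t/D_t,\qquad A_t=\bar S_t^{-1}.
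\end{gathered}
\end{equation}
Here $\alpha_{k,j}$ and $\Phi_{k,j}$ are evaluated at $(\hat\theta_{k-1};\xi_{k,j})$, where $(\hat\theta_k)$ is either $(\theta_k)$ or $(\theta_{k,w})$. The exponent $\iota$ satisfies
\begin{equation}\label{eq:iota}
0<\iota<\frac{\min\{2\kappa,\;2\kappa-1+\rho\}}{2(1+\rho)}.
\end{equation}
For constant mini-batches this reads $\iota<1/2$ under (L1) and $\iota<\gamma-1/2$ under (L2), as in Theorems~6 and~7 of \citet{GW}. For increasing ones it includes the ranges of their Theorems~A.5 and~A.6, which are bounded by $(1-\rho)/(2(1+\rho))$ and $\min\{\kappa,2\kappa-1+\rho\}/(2(1+\rho))$ respectively.

\medskip
Each selected observation changes $S_t^{-1}$ by two Sherman--Morrison updates. The expected cost up to time $t$ is therefore $\cO(pd^2N_t+dN_t+d^2t)$, which is $\cO(dN_t)$ for $p=1/d$ and $n_t=d$.

\subsection{Streaming Stochastic Newton's Method}

\begin{thm}\label{thm:newton}
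Let Assumptions~\ref{ass:1}--\ref{ass:4} and~\ref{ass:6} hold under (L1), and let $A_t$ be given by \eqref{eq:hess} and \eqref{eq:iota}. Then
\[
\norm{\theta_t-\theta^*}^2=\cO\left(\frac{\ln N_t}{N_t}\right)\as
\qquad\text{and}\qquad
\sqrt{N_t}(\theta_t-\theta^*)\law\cN(0,H^{-1}\Sigma H^{-1}).
\]
\end{thm}

This contains Theorems~6 and~A.5 of \citet{GW}. Those statements also require Assumption~\ref{ass:5} and, for normality, a locally Lipschitz Hessian and $\eta'\ge2$.

\subsection{Weighted Averaged Streaming Stochastic Newton's Method}

\begin{thm}\label{thm:newtonwa}
Let Assumptions~\ref{ass:1}--\ref{ass:6} hold under (L2), and let $A_t$ be given by \eqref{eq:hess} and \eqref{eq:iota}. Then
\[
\norm{\theta_t-\theta^*}^2=\cO\left(\frac{\ln N_t}{N_t^{(\gamma+\rho(1-\beta))/(1+\rho)}}\right)\as,\qquad
\norm{\theta_{t,w}-\theta^*}^2=\cO\left(\frac{\ln N_t}{N_t}\right)\as,
\]
and
\[
\sqrt{N_t}(\theta_{t,w}-\theta^*)\law\cN(0,H^{-1}\Sigma H^{-1}).
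\]
\end{thm}

This contains Theorem~A.6 of \citet{GW} and, for $\rho=0$, their Theorem~7.

\section*{Conclusions and Future Work}

Once the iterates are consistent, the efficiency of the $\cO(dN_t)$ Newton's methods follows from two properties of the Hessian estimate: it converges, and its total variation grows logarithmically. The first is a law of large numbers and the second comes from monotonicity.

\medskip
\textbf{Future work.} After consistency, the independence of the data matters only because it provides martingale differences for Lemma~\ref{lem:sums}. It would be interesting to know whether the same comparison gives a short proof for dependent streams.

\appendix
\numberwithin{equation}{section}

\section*{Appendix}
Appendix~\ref{sec:tools} states the results we quote and proves the one lemma we need. The theorems are then proved in order.

\section{Proofs}\label{sec:proofs}

Throughout, $u_t=\theta_t-\theta^*$ and $\varepsilon_t=\sqrt{n_t}\,(\nabla F(\theta_{t-1})-g_t)$. Thus $\E_{t-1}[\varepsilon_t]=0$, and the conditional covariance of $\varepsilon_t$ is that of a single gradient $\nabla f(\theta_{t-1};\xi_{t,1})$.

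\subsection{Weighted Martingale Sums}\label{sec:tools}

Besides the strong law of large numbers and the lemmas of Kronecker and Toeplitz, we quote four classical results.
\begin{itemize}
\item \emph{Robbins--Siegmund theorem} \citep{RS}. Let $V_t\ge0$ be adapted, and let $c_t,c_t',h_t\ge0$ be $\F_{t-1}$-measurable. If $\E_{t-1}[V_t]\le(1+c_t)V_{t-1}+c_t'-h_t$ and $\sum(c_t+c_t')<\infty$ a.s., then $V_t$ has a finite limit and $\sum h_t<\infty$ a.s.
\item \emph{Chow's theorem} \citep[Theorem~2.17]{HH}. If $(X_t)$ are martingale differences and $\sum\E_{t-1}[\norm{X_t}^q]<\infty$ a.s.\ for some $q\in[1,2]$, then $\sum X_t$ converges a.s.
\item \emph{Martingale central limit theorem} \citep[Corollary~3.1, with the Cram\'er--Wold device]{HH}. For each $t$, let $(X_{t,k})_{k\le t}$ be martingale differences. If $\sum_k\E_{k-1}[X_{t,k}X_{t,k}^\top]$ tends in probability to a deterministic $\Gamma$, and $\sum_k\E_{k-1}[\norm{X_{t,k}}^r]$ tends in probability to $0$ for some $r>2$, then $\sum_kX_{t,k}$ converges in law to $\cN(0,\Gamma)$.
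\item \emph{Marcinkiewicz--Zygmund inequality} \citep[Section~10.3]{CT}. For $r\ge2$ and centered i.i.d.\ vectors $X_j$ in $\R^d$, $\E[\norm{X_1+\dots+X_n}^r]\le K_{r,d}\,n^{r/2}\,\E[\norm{X_1}^r]$.
\end{itemize}
As usual, the first three need only conditional integrability, by stopping. For the Newton's methods this point does not arise, since each $A_t$ is bounded by a constant depending on $t$.

\begin{lem}\label{lem:sums}
Let $q\in(1,2]$, and let $a_t\ge0$ be deterministic weights with $s_t=a_1+\dots+a_t\to\infty$ and $\sum_{t:s_t>0}(a_t/s_t)^q<\infty$. Let $(\zeta_t)$ be adapted random vectors with $\E_{t-1}[\zeta_t]=0$.
\begin{itemize}
\item[(i)] If $\sup_t\E_{t-1}[\norm{\zeta_t}^q]<\infty$ a.s., then $s_t^{-1}\sum_{k\le t}a_k\zeta_k\to0$ a.s.
\item[(ii)] If $\sup_t\E_{t-1}[\norm{\zeta_t}^{2q}]<\infty$ a.s., then $y_t:=s_t^{-1/2}\sum_{k\le t}\sqrt{a_k}\,\zeta_k=\cO(\sqrt{\ln t})$ a.s.
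\item[(iii)] If, in addition, $\E_{t-1}[\zeta_t\zeta_t^\top]$ tends a.s.\ to a deterministic $\Gamma$, then $y_t$ converges in law to $\cN(0,\Gamma)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The series $\sum(a_k/s_k)\zeta_k$ converges by Chow's theorem, and Kronecker's lemma applies.

(ii) Arguing coordinatewise, we may take $\zeta_t$ real. Put
\[
Q_t=\frac1{s_t}\sum_{k\le t}a_k\left(\zeta_k^2+\E_{k-1}[\zeta_k^2]\right).
\]
Part (i), applied to $\zeta_k^2-\E_{k-1}[\zeta_k^2]$, shows that $Q_t=\cO(1)$ a.s. We have $e^{x-x^2/2}\le1+x+x^2/2$ for all real $x$: for $x\ge0$ because $x-x^2/2\le\ln(1+x)$, and for $x\le0$ because the right-hand side is at least $e^x$. Hence $\E_{k-1}[X]=0$ implies
\[
\E_{k-1}[e^{X-X^2/2}]\le1+\tfrac12\E_{k-1}[X^2]\le e^{\E_{k-1}[X^2]/2}.
\]
Taking $X=\lambda\sqrt{a_k/s_t}\,\zeta_k$ for $k=t,t-1,\dots,1$ gives $\E[\exp(\lambda y_t-\lambda^2Q_t/2)]\le1$ for every real $\lambda$. With $\lambda=\pm\sqrt{\ln t}$, Markov's inequality yields
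\[
\Prob\left(|y_t|>(2+Q_t/2)\sqrt{\ln t}\right)\le2t^{-2},
\]
and the Borel--Cantelli lemma concludes.

(iii) Apply the central limit theorem to $X_{t,k}=\sqrt{a_k/s_t}\,\zeta_k$ with $r=2q$. The conditional covariances sum to $\Gamma+o(1)$ by Toeplitz's lemma, and $\sum_{k\le t}(a_k/s_t)^q\to0$ by Kronecker's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons}}

Put $V_t=F(\theta_t)-F(\theta^*)\ge0$ and
\[
h_t=\gamma_t\nabla F(\theta_{t-1})^\top A_{t-1}\nabla F(\theta_{t-1}),\qquad c_t=\frac{L\gamma_t^2\norm{A_{t-1}}^2}{2n_t}.
\]
Taylor's formula, Assumptions~\ref{ass:1} and~\ref{ass:2}, and the bound $\norm{A_{t-1}x}^2\le\norm{A_{t-1}}\,x^\top A_{t-1}x$ give
\[
\E_{t-1}[V_t]\le(1+C'c_t)V_{t-1}+Cc_t+\tfrac12\left(L\gamma_t\norm{A_{t-1}}-1\right)_+h_t-\tfrac12h_t.
\]
By \eqref{eq:steps}, $c_t$ is summable and the positive part vanishes for large $t$. So $V_t$ converges and $\sum h_t<\infty$ a.s., by the Robbins--Siegmund theorem. The first condition in \eqref{eq:steps} then forces $\liminf\norm{\nabla F(\theta_t)}=0$.

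Choose $c,r>0$ such that $\nabla^2F\succeq cI$ on the ball of radius $r$ about $\theta^*$. As $\nabla^2F\succeq0$ everywhere, integration along a ray from $\theta^*$ gives
\[
\norm{\nabla F(\theta_t)}\ge c\min\{\norm{u_t},r\},\qquad V_t\ge\tfrac c2\min\{\norm{u_t},r\}^2.
\]
By the first inequality, $u_t\to0$ along a subsequence, so the limit of $V_t$ is $0$. By the second, $u_t\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

By Theorem~\ref{thm:cons}, $\theta_t\to\theta^*$ a.s. Put $q=\min\{1+\eta,2\}$, so that $\kappa q>1$ and $\sum\gamma_t^q<\infty$. Assumption~\ref{ass:1}, Assumption~\ref{ass:4} and the Marcinkiewicz--Zygmund inequality give
\begin{equation}\label{eq:noise}
\E_{t-1}[\varepsilon_t\varepsilon_t^\top]\to\Sigma,\qquad\sup_t\E_{t-1}[\norm{\varepsilon_t}^{2q}]<\infty\as
\end{equation}

\paragraph{Rescaling.}
Let $\sigma_t$ be the multiple of $t^{-(\kappa+\rho)/2}$ for which $\sigma_t\sim\sqrt{\gamma_t/n_t}$. Then
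\[
\frac{\sigma_{t-1}}{\sigma_t}=1+\frac{\kappa+\rho}{2t}+\cO(t^{-2})=1+(\tau+o(1))\gamma_t,
\]
with $\tau=1/2$ under (L1) and $\tau=0$ under (L2). Also $\nabla F(\theta_t)=\hat H_tu_t$, where $\hat H_t=\int_0^1\nabla^2F(\theta^*+su_t)\,ds\to H$. In terms of $x_t=u_t/\sigma_t$, the recursion \eqref{eq:rec} becomes
\[
x_t=(I-\gamma_tB_t)x_{t-1}+\sqrt{\gamma_t}\,\zeta_t,\qquad
\zeta_t=\frac{\sqrt{\gamma_t/n_t}}{\sigma_t}A_{t-1}\varepsilon_t,\qquad
B_t\to B:=AH-\tau I\as
\]
Under (L1), $B=I/2$. In both cases $B$ is self-adjoint with positive eigenvalues for the inner product $x^\top Hx'$. We write $|\cdot|$ for the corresponding norm and operator norm, and $2\mu$ for the smallest eigenvalue of $B$. For small $\gamma_t$ we have $|I-\gamma_tB|=1-2\mu\gamma_t$. Hence, almost surely, $|I-\gamma_tB_t|\le1-\mu\gamma_t$ for large $t$.

\paragraph{Comparison with a scalar recursion.}
Fix $t_0$ such that $\gamma_t<1$ for $t>t_0$. Define weights by $s_t=0$ for $t<t_0$, $s_{t_0}=1$, and $s_t=s_{t-1}/(1-\gamma_t)$ for $t>t_0$. Then $s_t\to\infty$ and $a_t/s_t=\gamma_t$ for $t>t_0$. By \eqref{eq:noise}, Lemma~\ref{lem:sums} applies to $(\zeta_t)$, with $\Gamma=A\Sigma A$. Its sum $y_t$ satisfies
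\[
y_t=\sqrt{1-\gamma_t}\,y_{t-1}+\sqrt{\gamma_t}\,\zeta_t\qquad(t>t_0).
\]
The noise therefore cancels in $z_t=x_t-y_t$:
\[
z_t=(I-\gamma_tB_t)z_{t-1}+\gamma_tR_ty_{t-1},\qquad R_t=\frac{1-\sqrt{1-\gamma_t}}{\gamma_t}I-B_t\to\frac12I-B.
\]
Almost surely, for large $t$, we obtain
\begin{equation}\label{eq:compare}
|z_t|\le(1-\mu\gamma_t)|z_{t-1}|+\gamma_t|R_t|\,|y_{t-1}|.
\end{equation}

\paragraph{Rate of convergence.}
The right-hand side of \eqref{eq:compare} is a convex combination of $|z_{t-1}|$ and $|R_t|\,|y_{t-1}|/\mu$, so it is at most the larger of the two. Since $R_t$ is bounded and $y_t=\cO(\sqrt{\ln t})$, induction gives $z_t=\cO(\sqrt{\ln t})$. Thus $u_t=\sigma_t(y_t+z_t)=\cO(\sigma_t\sqrt{\ln t})$ a.s., which is \eqref{eq:rate}.

\paragraph{Asymptotic normality.}
Under (L1), $\sigma_t\sim N_t^{-1/2}$ and $y_t$ converges in law to $\cN(0,H^{-1}\Sigma H^{-1})$. It remains to show that $z_t\to0$ in probability. Here $\mu=1/4$ and $R_t\to0$. Put
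\[
m_{t_0}=0,\qquad m_t=(1-\mu\gamma_t)m_{t-1}+\mu\gamma_t|y_{t-1}|.
\]
Fix $\delta>0$. As soon as $|R_t|\le\mu\delta$, inequality \eqref{eq:compare} gives $|z_t|-\delta m_t\le(1-\mu\gamma_t)(|z_{t-1}|-\delta m_{t-1})$. Since $\sum\gamma_t=\infty$, it follows that
\[
\limsup_t\,(|z_t|-\delta m_t)\le0\as
\]
As $\delta$ is arbitrary, it suffices to check that $m_t$ is bounded in probability. On the event $E_K=\{\sup_k\E_{k-1}[|\zeta_k|^2]\le K^2\}$, each $\zeta_k$ equals $\zeta_k\mathbf 1\{\E_{k-1}[|\zeta_k|^2]\le K^2\}$. The latter variables are orthogonal in $L^2$, with norms at most $K$. So $\E[|y_t|\mathbf 1_{E_K}]\le K$, and $\E[m_t\mathbf 1_{E_K}]\le K$ by induction. Finally, $\Prob(E_K)\to1$ as $K\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:wa}}\label{sec:proofwa}

Put $r_k=\nabla F(\theta_k)-Hu_k$ and $b_k=\pi_k/\gamma_k$. The gradient $g_k$ equals both $\gamma_k^{-1}A_{k-1}^{-1}(u_{k-1}-u_k)$ and $Hu_{k-1}+r_{k-1}-\varepsilon_k/\sqrt{n_k}$. Multiplying by $\pi_k$ and summing, we get
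\begin{equation}\label{eq:dec}
\Pi_tH(\theta_{t,w}-\theta^*)=\sum_{k=1}^t\frac{\pi_k}{\sqrt{n_k}}\varepsilon_k-\sum_{k=1}^t\pi_kr_{k-1}+\sum_{k=1}^tb_kA_{k-1}^{-1}(u_{k-1}-u_k).
\end{equation}

\paragraph{The martingale term.}
Take $a_k=\pi_k^2/n_k=n_k(\ln k)^{2w}$. Then $s_t\sim N_t(\ln t)^{2w}$ and $\Pi_t\sim N_t(\ln t)^w$, so that
\[
a_t/s_t=\cO(1/t),\qquad \Pi_t/\sqrt{s_t}\sim\sqrt{N_t},\qquad \sqrt{s_t}\asymp t^{(1+\rho)/2}(\ln t)^w.
\]
By \eqref{eq:noise} and Lemma~\ref{lem:sums}, the first sum in \eqref{eq:dec}, divided by $\sqrt{s_t}$, is a.s.\ $\cO(\sqrt{\ln t})$ and converges in law to $\cN(0,\Sigma)$. The theorem follows once the other two sums are shown to be $o(\sqrt{s_t})$ a.s.

\paragraph{The Taylor remainder.}
By Assumption~\ref{ass:5} and \eqref{eq:rate}, the second sum is $\cO(t^{1-\kappa}(\ln t)^{w+1})$. This is $o(\sqrt{s_t})$ because $\kappa>1/2$.

\paragraph{The increments.}
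With $P_k=b_kA_{k-1}^{-1}$, summation by parts turns the third sum into
\[
P_1u_0-P_tu_t+\sum_{k=1}^{t-1}(P_{k+1}-P_k)u_k.
\]
For $k\ge2$,
\[
\norm{P_{k+1}-P_k}\le\max\{b_k,b_{k+1}\}\left(\norm{A_k^{-1}-A_{k-1}^{-1}}+\norm{A_{k-1}^{-1}}\,|\ln b_{k+1}-\ln b_k|\right).
\]
Now $\ln b_k=(1-\beta)\ln n_k+\gamma\ln k+w\ln\ln k-\ln C_\gamma$ is a linear combination of nondecreasing sequences that are $\cO(\ln k)$. Its total variation up to time $t$ is therefore $\cO(\ln t)$. Moreover, $b_k\asymp k^{\kappa+\rho}(\ln k)^w$, so \eqref{eq:rate} gives $\max\{b_k,b_{k+1}\}\norm{u_k}=\cO(k^{(\kappa+\rho)/2}(\ln k)^{w+1/2})$. Since $A_k^{-1}$ is bounded, the third sum is
\[
\cO\left(t^{(\kappa+\rho)/2}(\ln t)^{w+1/2}(T_t+\ln t)\right)=\sqrt{s_t}\;\cO\left(\frac{T_t+\ln t}{\sqrt{t^{1-\kappa}/\ln t}}\right).
\]
This is $o(\sqrt{s_t})$ by \eqref{eq:tv}. \qed

\paragraph{Two variants.}
Neither of these is used for the main result. Let $\rho=0$. Theorem~4 of \citet{GW} assumes that, for some $\delta>0$ and $v'>1/2$,
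\[
\sum_{k\le t}(\ln k)^{w+1/2+\delta}k^{\gamma/2}\norm{A_k^{-1}-A_{k-1}^{-1}}=\cO(\Pi_tt^{-v'})\as
\]
Keeping the terms with $k>t/2$ gives $T_t-T_{\lfloor t/2\rfloor}=\cO(t^{1-v'-\gamma/2})$, and summing over dyadic blocks gives \eqref{eq:tv}.

Their Theorem~3 assumes instead that $\norm{A_t-A}=\cO(t^{-\nu})$ a.s.\ for some $\nu>0$. In this case write $g_k=\gamma_k^{-1}A^{-1}(u_{k-1}-u_k)+(I-A^{-1}A_{k-1})g_k$. Then \eqref{eq:dec} holds with $A^{-1}$ in place of $A_{k-1}^{-1}$, with $A^{-1}A_{k-1}\varepsilon_k$ in place of $\varepsilon_k$, and with the extra term $\sum_k\pi_k(I-A^{-1}A_{k-1})\nabla F(\theta_{k-1})$. The three original terms are handled as above. By \eqref{eq:rate}, the extra term divided by $\Pi_t$ is $\cO(t^{-\nu-\gamma/2}\sqrt{\ln t})$ if $2\nu+\gamma\le1$, and $o(t^{-1/2})$ otherwise. These are the two regimes of that theorem.

\subsection{Proof of Theorems~\ref{thm:newton} and~\ref{thm:newtonwa}}

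We check that the matrices \eqref{eq:hess} meet the hypotheses of Theorems~\ref{thm:cons}--\ref{thm:wa}. All statements below hold almost surely.

\paragraph{Upper bound on $A_t$.}
Under either convention for $e_{k,j}$, the strong law of large numbers gives $N_t^{-1}\sum_{k\le t}\sum_jZ_{k,j}e_{k,j}e_{k,j}^\top\to(p/d)I$. Since $\alpha\ge0$, $\ell_1\le\ell_k\le\ell_t$ and $M_{k,j}\le1+N_t$ for $k\le t$, we have
\[
S_t\succeq c_\iota\ell_1(1+N_t)^{-\iota}\sum_{k\le t}\sum_jZ_{k,j}e_{k,j}e_{k,j}^\top,\qquad D_t\le1+\ell_tN_t.
\]
Hence $\norm{A_t}=\cO(\ell_tN_t^\iota)$ and $\gamma_t\norm{A_{t-1}}=\cO(\ell_t\,t^{\iota(1+\rho)-\kappa})$. By \eqref{eq:iota}, the last two conditions in \eqref{eq:steps} hold.

\paragraph{Convergence of $A_t$.}
The batch means $n_k^{-1}\sum_jZ_{k,j}$ and $n_k^{-1}\sum_jZ_{k,j}\alpha_{k,j}\Phi_{k,j}\Phi_{k,j}^\top$ have conditional expectations $p$ and $p\nabla^2F(\hat\theta_{k-1})$. Their conditional moments of order $\eta'$ are bounded, by Assumption~\ref{ass:6} and Minkowski's inequality. Center them and apply Lemma~\ref{lem:sums}(i) with $q=\min\{\eta',2\}$ and $a_k=n_k\ell_k$, for which $a_t/s_t=\cO(1/t)$. The first mean gives $D_t\sim ps_t$. The terms of $S_t$ in $e_{k,j}e_{k,j}^\top$ sum to $o(D_t)$ by Toeplitz's lemma, since $M_{k,j}\to\infty$. The second mean therefore gives
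\begin{equation}\label{eq:mean}
\bar S_t=\frac1{s_t}\sum_{k=1}^ta_k\nabla^2F(\hat\theta_{k-1})+o(1).
\end{equation}
By Assumption~\ref{ass:2}, $\bar S_t$ is bounded. So $\inf_t\lambda_{\min}(A_t)>0$, and the first condition in \eqref{eq:steps} holds too. Theorem~\ref{thm:cons} gives $\theta_t\to\theta^*$, hence $\hat\theta_t\to\theta^*$, and then \eqref{eq:mean} gives $A_t\to H^{-1}$. Theorem~\ref{thm:rate} now yields Theorem~\ref{thm:newton} and the first claim of Theorem~\ref{thm:newtonwa}.

\paragraph{Total variation of $A_t^{-1}$.}
Let $K=\sup_t\tr\bar S_t<\infty$. In the identity
\[
\bar S_k-\bar S_{k-1}=\frac{S_k-S_{k-1}}{D_k}-\frac{D_k-D_{k-1}}{D_k}\,\bar S_{k-1},
\]
the matrices $S_k-S_{k-1}$ and $\bar S_{k-1}$ are positive semi-definite, so their norms are at most their traces. Using $1/D_k\le K/\tr S_k$ and $1-1/x\le\ln x$, we get
\begin{equation}\label{eq:telescope}
\norm{\bar S_k-\bar S_{k-1}}\le K\left(\frac{\tr S_k-\tr S_{k-1}}{\tr S_k}+\frac{D_k-D_{k-1}}{D_k}\right)\le K\ln\frac{D_k\tr S_k}{D_{k-1}\tr S_{k-1}}.
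\end{equation}
The sum telescopes, and $T_t\le K\ln(KD_t^2/\tr S_0)=\cO(\ln t)$. Thus \eqref{eq:tv} holds under (L2), and Theorem~\ref{thm:wa} gives the remaining claims of Theorem~\ref{thm:newtonwa}. \qed

\begin{thebibliography}{99}

\bibitem[An and Huo(2026)]{AH}
An, S. and Huo, X. (2026). When does dynamic preconditioning preserve the Polyak--Ruppert CLT? A stabilization threshold. arXiv:2604.23498.

\bibitem[Bercu et~al.(2020)]{BGP}
Bercu, B., Godichon, A., and Portier, B. (2020). An efficient stochastic Newton algorithm for parameter estimation in logistic regressions. \emph{SIAM Journal on Control and Optimization}, 58(1):348--367.

\bibitem[Bercu and Touati(2008)]{BT}
Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. \emph{The Annals of Applied Probability}, 18(5):1848--1869.

\bibitem[Boyer and Godichon-Baggioni(2023)]{BG}
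Boyer, C. and Godichon-Baggioni, A. (2023). On the asymptotic rate of convergence of stochastic Newton algorithms and their weighted averaged versions. \emph{Computational Optimization and Applications}, 84:921--972.

\bibitem[C\'enac et~al.(2020)]{CGP}
C\'enac, P., Godichon-Baggioni, A., and Portier, B. (2020). An efficient averaged stochastic Gauss--Newton algorithm for estimating parameters of non linear regressions models. arXiv:2006.12920.

\bibitem[Chow and Teicher(1997)]{CT}
Chow, Y.~S. and Teicher, H. (1997). \emph{Probability Theory: Independence, Interchangeability, Martingales}. Springer, third edition.

\bibitem[Delyon(1996)]{Delyon}
Delyon, B. (1996). General results on the convergence of stochastic algorithms. \emph{IEEE Transactions on Automatic Control}, 41(9):1245--1255.

\bibitem[Fabian(1968)]{Fabian}
Fabian, V. (1968). On asymptotic normality in stochastic approximation. \emph{The Annals of Mathematical Statistics}, 39(4):1327--1332.

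\bibitem[Godichon-Baggioni et~al.(2026)]{GPS}
Godichon-Baggioni, A., Portier, B., and Sall\'e, G. (2026). Complexity reduction in online stochastic Newton methods with potential $\cO(Nd)$ total cost. arXiv:2602.05460.

\bibitem[Godichon-Baggioni and Werge(2023)]{GW}
Godichon-Baggioni, A. and Werge, N. (2023). On adaptive stochastic optimization for streaming data: A Newton's method with $\cO(dN)$ operations. arXiv:2311.17753. Journal version: \emph{Journal of Machine Learning Research}, 26(59):1--49, 2025.

\bibitem[Hall and Heyde(1980)]{HH}
Hall, P. and Heyde, C.~C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Hazan et~al.(2007)]{HAK}
Hazan, E., Agarwal, A., and Kale, S. (2007). Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning}, 69:169--192.

\bibitem[Karandikar et~al.(2025)]{KRV}
Karandikar, R.~L., Rao, B.~V., and Vidyasagar, M. (2025). Revisiting stochastic approximation and stochastic gradient descent. arXiv:2505.11343.

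\bibitem[Leluc and Portier(2023)]{LP}
Leluc, R. and Portier, F. (2023). Asymptotic analysis of conditioned stochastic gradient descent. \emph{Transactions on Machine Learning Research}. arXiv:2006.02745.

\bibitem[Pelletier(1998)]{Pelletier}
Pelletier, M. (1998). On the almost sure asymptotic behaviour of stochastic algorithms. \emph{Stochastic Processes and their Applications}, 78(2):217--244.

\bibitem[Polyak and Juditsky(1992)]{PJ}
Polyak, B.~T. and Juditsky, A.~B. (1992). Acceleration of stochastic approximation by averaging. \emph{SIAM Journal on Control and Optimization}, 30(4):838--855.

\bibitem[Robbins and Siegmund(1971)]{RS}
Robbins, H. and Siegmund, D. (1971). A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, pages 233--257. Academic Press.

\end{thebibliography}

\end{document}
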